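\documentclass[aps,pra,onecolumn,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator*{\av}{av}
\newcommand{\E}{\mathbb E}
\newcommand{\bn}{\mathbf n}
\newcommand{\bw}{\mathbf w}
\newcommand{\bu}{\mathbf u}

\begin{document}

\title{A Quasi-Polynomial Open Quantum Walk for Full-Color MHV Scattering Amplitudes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct an open quantum walk on a permutation tree that prepares the color state of the tree-level $n$-gluon maximally helicity violating (MHV) amplitude, with all color interference included. A path specifies the order in which the gluons are added, and each edge applies a soft-gluon insertion operator. Every path produces the same color state, so the steps can be normalized without distorting the result. We obtain the normalizations from a semidefinite program. For fixed gauge group $SU(N)$, we prove that the entire walk succeeds with probability $n^{-O(\log n)}$ on all but a fraction $O(1/\log n)$ of flat $2\to n-2$ phase space. On these events, polynomially many qubits and $n^{O(\log n)}$ gates suffice to prepare the color state and to estimate the color-summed squared amplitude to any fixed relative accuracy. Published methods for generic events have exponential or factorial cost. The analysis also determines the full-color weight of a typical event up to a quasi-polynomial factor.
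\end{abstract}

\maketitle

\section{Introduction}

Predictions for multi-jet production in quantum chromodynamics (QCD) require squared gluon amplitudes summed over color. At tree level the amplitude decomposes as
\begin{equation}
M_n=\sum_\sigma C_\sigma A_\sigma ,
\end{equation}
where $\sigma$ runs over the $(n-1)!$ cyclic orderings and $C_\sigma$ is a trace of color generators~\cite{MP}. In the MHV sector each $A_\sigma$ is a single Parke--Taylor term~\cite{PT}. The color tensors are not orthogonal, however, so even in this sector the square of the sum is expensive.

Exact classical color sums take exponential time in multiplet bases~\cite{DST,BFS}, and factorial time with a Fourier transform on the symmetric group~\cite{FHS}. See Ref.~\cite{Charg} for a further recent implementation. Zhang~\cite{Zhang} relates exact evaluation of the full-color MHV weight to the permanent. He also gives a polynomial-time relative approximation for strongly ordered angular configurations, and asks whether that condition can be relaxed.

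Quantum computers offer another route, since the colors of $n$ gluons fit into $O(n)$ qubits. Building on the color circuits of Ref.~\cite{CP}, Bashore, Moretti and Vitos~\cite{BMV} encode the MHV amplitude in a postselected circuit whose normalization grows factorially. Verma and Chandrashekar~\cite{VC} represent the orderings as the paths of a coined quantum walk on a permutation tree. Making their coins unitary multiplies each $A_\sigma$ by a factor that depends on $\sigma$. As they note, these factors survive in the coherent sum, and the postselection that collects the paths becomes less likely as the number of orderings grows. Araz et al.~\cite{Araz} implement full-color soft-gluon showers without postselection. There the emitted directions are random outputs, whereas a matrix element must be evaluated at prescribed momenta.

The present work keeps the permutation tree of Ref.~\cite{VC} and changes the meaning of its paths. A path now records the order in which gluons are inserted into a color register, and every path ends with the complete color-dressed amplitude. Path-dependent normalizations are then harmless, and no collection step is needed. The remaining difficulty is the probability that all the nonunitary steps succeed. We show that on typical events the upper bound used to normalize a step matches the actual growth of the amplitude, including the leading constant. The total cost is then $n^{O(\log n)}$ (Theorem~\ref{thm:main}). To our knowledge this is the first quasi-polynomial guarantee, classical or quantum, for the full-color MHV weight on generic events. Table~\ref{tab:comp} compares it with earlier work.

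Section~\ref{sec:amp} introduces the color state and two identities that it satisfies. Section~\ref{sec:walk} constructs the walk, and Sec.~\ref{sec:rec} shows how it reconstructs the amplitude for arbitrary kinematics. Section~\ref{sec:flat} bounds the cost on flat phase space. The longer derivations are in the appendices.

\section{QCD Amplitudes, Parke--Taylor Structure and Gluon Insertion}
\label{sec:amp}

Fix $N\ge2$ and put $d=N^2-1$. Throughout, $C$ and all implied constants depend only on $N$. Let $t^a$ be Hermitian generators with $\Tr t^at^b=\delta^{ab}$. The adjoint generators $(T^a)_{bc}=\Tr([t^b,t^a]t^c)$ are Hermitian and satisfy
\begin{equation}
T\cdot T=\sum_aT^aT^a=2N,\qquad \|y\cdot T\|\le\sqrt2\,|y|\quad(y\in\mathbb R^d).
\label{eq:adj}
\end{equation}
The inequality holds because the eigenvalues of $y\cdot T$ are differences of eigenvalues of $y\cdot t$.

In a chosen Lorentz frame, let gluon $i$ have energy $E_i>0$ and direction $\bn_i$. The directions are assumed distinct. Let $\xi_i\in\mathbb C^2$ be a unit spinor for $\bn_i$, and write $\langle ij\rangle=\det(\xi_i,\xi_j)$, so that $|\langle ij\rangle|^2=(1-\bn_i\cdot\bn_j)/2$. For a set $X$ of $m\ge2$ gluons, define $\Psi_X\in(\mathbb C^d)^{\otimes X}$ by
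\begin{equation}
\Psi_X^{\{a\}}=\sum_{(i_1\cdots i_m)}
\frac{\Tr(t^{a_{i_1}}\cdots t^{a_{i_m}})}{\langle i_1i_2\rangle\langle i_2i_3\rangle\cdots\langle i_mi_1\rangle},
\label{eq:Psi}
\end{equation}
where the sum is over cyclic orderings of $X$. We also regard $\Psi_X$ as a multilinear function of $m$ traceless matrices $y_i$, which replace the generators. Write $\Psi$ for the tensor of all $n$ gluons. If gluons $b$ and $c$ have negative helicity, the Parke--Taylor formula gives, up to a color-independent phase,
\begin{equation}
M_n=g^{n-2}\,\frac{(2p_b\cdot p_c)^2}{\prod_i2E_i}\;\Psi .
\label{eq:M}
\end{equation}
Thus $\|\Psi\|^2$ determines $\sum_{\rm colors}|M_n|^2$. The \emph{color state} $\Psi/\|\Psi\|$ is frame independent up to a phase.

\paragraph{Insertion operator.}
Let $\hat x$ denote the unit spinor with $\langle x\hat x\rangle=1$. For $x\notin X$ define
\begin{equation}
z_{xk}=\frac{\langle\hat xk\rangle}{\langle xk\rangle},\qquad
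S_x=\sum_{k\in X}\sum_a z_{xk}\,T_k^a\otimes|a\rangle_x .
\end{equation}
This is the soft-gluon current~\cite{BCM}. For MHV amplitudes it is exact at finite energy, a known consequence of their current-algebra form~\cite{Nair}; see also Eq.~(6) of Ref.~\cite{Zhang}. We include the proof to fix conventions.

\begin{proposition}[Insertion]
\label{prop:ins}
$\Psi_{X\cup\{x\}}=S_x\Psi_X$.
\end{proposition}

\begin{proof}
Inserting $x$ between consecutive gluons $j,k$ multiplies the kinematic factor by
$\langle jk\rangle/(\langle jx\rangle\langle xk\rangle)=z_{xj}-z_{xk}$, by the Schouten identity. The coefficient of $z_{xk}$ comes from the two gaps next to $k$. Together they replace $y_k$ in the trace by $[y_k,y_x]$, which is the action of $T_k^a$ when $y_x=t^a$.
\end{proof}

The second identity locks color to direction, in the manner of the hedgehog ansatz for monopoles~\cite{tH}.

\begin{proposition}[Aligned colors]
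\label{prop:low}
For all kinematics and in every frame, $\|\Psi\|\ge(n-1)!$.
\end{proposition}

\begin{proof}
In a fixed $2\times2$ color block, define $h_i$ by $h_i\zeta=\xi_i\det(\xi_i,\zeta)$. This matrix is traceless and $\Tr h_i^\dagger h_i=1$. Moreover
$\Tr(h_{i_1}\cdots h_{i_n})=\langle i_1i_2\rangle\cdots\langle i_ni_1\rangle$.
Every term of Eq.~\eqref{eq:Psi} therefore equals one at $y_i=h_i$. The Cauchy--Schwarz inequality gives the claim.
\end{proof}

Since $(n-1)!^2=\prod_{m=2}^{n-1}m^2$, the natural growth factor of the squared norm at the insertion $m\to m+1$ is $m^2$.

\section{Quantum Walk Construction}
\label{sec:walk}

\subsection{Directed graph and Hilbert space}

Let $n\ge6$. Label the outgoing gluons $1,\dots,n_0$, where $n_0=n-2$, and the incoming gluons $n-1,n$. A node of the tree is a sequence $v$ of distinct labels. We write $X$ for its set of entries and put $m=|X|$.

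The root is the empty sequence, and its children are the ordered pairs of outgoing gluons. Any other nonterminal node has children $(v,x)$ with $x\in Y$, where
\begin{equation}
Y=\begin{cases}\{1,\dots,n_0\}\setminus X,&m<n_0,\\ \{m+1\},&m=n_0,\ n_0+1,\end{cases}
\qquad r=|Y|.
\end{equation}
The leaves are in bijection with the $n_0!$ orderings $\sigma$ of the outgoing gluons.

The position register stores $v$ in $O(n\log n)$ qubits. The internal space consists of $n$ color registers, each with $d$ color states and one blank state. At node $v$, exactly the registers in $X$ are occupied.

\subsection{Normalization of a step}

Introduce the tangent vectors
\begin{equation}
\bw_{xk}=\frac{\bn_k-(\bn_x\cdot\bn_k)\bn_x}{1-\bn_x\cdot\bn_k},\qquad
|\bw_{xk}|^2=\frac{1+\bn_x\cdot\bn_k}{1-\bn_x\cdot\bn_k}.
\label{eq:w}
\end{equation}
With $\bn_x$ at the north pole and $\bn_k$ at angles $(\theta,\phi)$, we have $\bw_{xk}=\cot(\theta/2)(\cos\phi,\sin\phi,0)$. Up to a phase independent of $k$, we also have $z_{xk}=\cot(\theta/2)e^{-i\phi}$. Hence $\mathrm{Re}\,\bar z_{xj}z_{xk}=\bw_{xj}\cdot\bw_{xk}$. Since $T_j\cdot T_k$ is symmetric in $j,k$,
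\begin{equation}
\sum_{x\in Y}S_x^\dagger S_x=\sum_{j,k\in X}G_{jk}\,T_j\cdot T_k,\qquad
G_{jk}=\sum_{x\in Y}\bw_{xj}\cdot\bw_{xk}.
\label{eq:G}
\end{equation}
We bound this exponentially large operator by a semidefinite program of size $m$,
\begin{equation}
s(G)=\max_{v_j\in\mathbb R^m,\ |v_j|=1}\ \sum_{j,k}G_{jk}\,v_j\cdot v_k
=\inf\{\Tr D: D\text{ diagonal},\ D\succ G\}.
\label{eq:sdp}
\end{equation}
The equality is semidefinite duality. The value lies between $\Tr G$ and $m\Tr G$, and it can be computed to relative accuracy $1/\mathrm{poly}(n)$ in polynomial time~\cite{VB}.

\begin{proposition}[Emission bound]
\label{prop:mf}
For every real positive semidefinite matrix $G$,
\begin{equation}
\sum_{j,k}G_{jk}\,T_j\cdot T_k\ \le\ 2s(G)+2N^3\Tr G .
\end{equation}
\end{proposition}

The proof is in Appendix~\ref{app:mf}. The coefficient of $s(G)$ is the squared length $2$ of a root, rather than the Casimir $2N$. This matters because any larger constant would cost a fixed factor at every step.

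Put
\begin{equation}
b_X=\max\{rm^2,\ 2s(G)+2N^3\Tr G\}.
\end{equation}
Let $\nu_X$ be the output of a fixed deterministic polynomial-time computation with
\begin{equation}
(1+1/n)\,b_X\le\nu_X\le(1+2/n)\,b_X .
\end{equation}

\subsection{Walk operator and initial state}

The edge $v\to(v,x)$ carries the Kraus operator $S_x/\sqrt{\nu_X}$. By Proposition~\ref{prop:mf}, these operators define a trace-non-increasing open quantum walk in the sense of Ref.~\cite{Attal}. We use its coherent form, whose step at depth $m$ is
\begin{equation}
K_m=\sum_{|v|=m}\ \sum_{x\in Y}|v,x\rangle\langle v|\otimes\frac{S_x}{\sqrt{\nu_X}},
\qquad \|K_m\|^2\le\frac1{1+1/n}.
\label{eq:K}
\end{equation}
The first step, from the root, prepares the unit vector
\begin{equation}
|\psi_2\rangle=\nu_\emptyset^{-1/2}\sum_{j\ne k\le n_0}|j,k\rangle\otimes\Psi_{\{j,k\}},\qquad
\nu_\emptyset=\sum_{j\ne k\le n_0}\|\Psi_{\{j,k\}}\|^2 .
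\end{equation}
Here $\Psi_{\{j,k\}}^{ab}=-\delta^{ab}/\langle jk\rangle^2$, which has squared norm $d(1+|\bw_{jk}|^2)^2$.

\section{Amplitude Reconstruction}
\label{sec:rec}

Define the excess normalizations
\begin{equation}
q_X=\frac{\nu_X}{rm^2}\ge1,\qquad q_\emptyset=\frac{\nu_\emptyset}{n_0(n_0-1)}\ge1 .
\end{equation}
For a leaf $\sigma$, let $\omega_\sigma\le1$ be the product of $1/q$ over the nonterminal nodes on its path, including the root. With $\E_\sigma$ the uniform average over leaves, set
\begin{equation}
\bar\omega=\E_\sigma\,\omega_\sigma,\qquad \Xi=\E_\sigma\log(1/\omega_\sigma).
\end{equation}

\begin{proposition}[Terminal state]
\label{prop:final}
For all kinematics,
\begin{equation}
K_{n-1}\cdots K_2|\psi_2\rangle=
\Big(\sum_\sigma\sqrt{\frac{\omega_\sigma}{n_0!}}\,|\sigma\rangle\Big)\otimes\frac{\Psi}{(n-1)!}.
\label{eq:final}
\end{equation}
The success probability of the walk is
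\begin{equation}
p=\bar\omega\,\frac{\|\Psi\|^2}{(n-1)!^2}\ \ge\ \bar\omega\ \ge\ e^{-\Xi}.
\label{eq:p}
\end{equation}
\end{proposition}

\begin{proof}
By Proposition~\ref{prop:ins}, every path produces $\Psi$ divided by the square root of the product of its normalizations. The branching numbers along a path multiply to $n_0!$, and the factors $m^2$ multiply to $(n-1)!^2$. The product of the normalizations is therefore $n_0!\,(n-1)!^2/\omega_\sigma$, which proves Eq.~\eqref{eq:final}. The inequalities follow from Proposition~\ref{prop:low} and Jensen's inequality.
\end{proof}

The position register factors out of Eq.~\eqref{eq:final} and can be discarded. This is why the normalizations cannot reweight the color orderings.

\begin{proposition}[Cost]
\label{prop:cost}
Given momenta, a frame, a number $L\ge\Xi$ and $0<\epsilon<1/2$, a quantum algorithm can perform either of the following with probability at least $9/10$:
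\begin{enumerate}
\item[(i)] prepare the color state within distance $\epsilon$, using $e^{L}\,\mathrm{poly}(n,L,\log\epsilon^{-1})$ gates;
\item[(ii)] estimate $\|\Psi\|^2$ to relative error $\epsilon$, using $e^{L/2}\epsilon^{-1}\mathrm{poly}(n,L,\log\epsilon^{-1})$ gates.
\end{enumerate}
Both use $\mathrm{poly}(n,L,\log\epsilon^{-1})$ qubits.
\end{proposition}

The circuit is given in Appendix~\ref{app:circ}. It requires no stored tables or classical sums over orderings. The momenta are assumed available to the required precision, and polynomial factors in their bit length are suppressed.

\section{Performance on Flat Phase Space}
\label{sec:flat}

Consider $gg\to(n-2)g$ at fixed beam momenta, with the outgoing momenta distributed according to the normalized Lorentz-invariant massless phase-space measure. We call this distribution \emph{flat}.

\paragraph{Choice of frame.}
The RAMBO construction~\cite{RAMBO} draws $n_0$ independent massless momenta with isotropic directions and energy density $Ee^{-E}$. It then boosts them to the rest frame of their sum $Q$ and rescales them. The result is flat and independent of $Q$, because the original measure factorizes as $d^4Q\,e^{-Q^0}$ times the phase-space measure at total momentum $Q$.

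We run this construction backwards. Given an event, draw an independent $Q$ from the same distribution and apply the inverse boost. In this \emph{random frame}, the outgoing directions of a flat event are independent and uniform on the sphere.

\begin{proposition}[Total loss]
\label{prop:loss}
Let $1/n\le\delta\le1$. For a flat event in the random frame,
\begin{equation}
\Xi\le C\log n\,(\log n+1/\delta)
\end{equation}
except with probability $O(\delta)$.
\end{proposition}

The proof is in Appendix~\ref{app:flat}, and its mechanism is as follows. The integral operator with kernel $\bw$ has squared singular value $1/[l(l+1)]$ on spherical harmonics of degree $l\ge1$. Its largest value, $1/2$, occurs at $l=1$. The degree-one harmonics assemble into the vector $\bn_k$, which has unit length and is therefore admissible in Eq.~\eqref{eq:sdp}. Hence $2s(G)\approx rm^2$, which is exactly the growth guaranteed by Proposition~\ref{prop:low}. Sampling fluctuations are of size $\sqrt{\log n/\min(m,r)}$, but they enter $q_X$ only at second order. Summing their squares over $m$ gives $\log^2n$.

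\begin{theorem}
\label{thm:main}
Fix $N\ge2$. There is a constant $C$ with the following property. Let $n\ge6$, $1/n\le\delta\le1$ and $L=C\log n\,(\log n+1/\delta)$. On a set of events of flat measure at least $1-C\delta$, and for every $0<\epsilon<1/2$, a quantum algorithm with $\mathrm{poly}(n,\log\epsilon^{-1})$ qubits achieves each of the following with probability at least $2/3$:
\begin{enumerate}
\item[(i)] it prepares the $n$-gluon MHV color state within distance $\epsilon$, using $e^L\,\mathrm{polylog}(1/\epsilon)$ gates;
\item[(ii)] it estimates $\sum_{\rm colors}|M_n|^2$ to relative error $\epsilon$, using $e^L\epsilon^{-1}\mathrm{polylog}(1/\epsilon)$ gates.
\end{enumerate}
In particular, $\delta=1/\log n$ gives $e^L=n^{O(\log n)}$.
\end{theorem}

\begin{proof}
Apply Markov's inequality to Proposition~\ref{prop:loss}. Outside a set of events of measure $O(\delta)$, the random frame satisfies the stated bound on $\Xi$ with probability at least $9/10$. Draw the frame, apply Proposition~\ref{prop:cost}, and use Eq.~\eqref{eq:M}. Enlarging $C$ absorbs the factors polynomial in $n$.
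\end{proof}

\begin{remark}[Size of the full-color weight]
Since $p\le1$, Eq.~\eqref{eq:p} also bounds the amplitude from above. For a flat event in the random frame, with probability $1-O(1/\log n)$,
\begin{equation}
(n-1)!^2\ \le\ \|\Psi\|^2\ \le\ (n-1)!^2\,e^{C\log^2n}.
\end{equation}
The single aligned configuration of Proposition~\ref{prop:low} thus accounts for the full color sum up to a quasi-polynomial factor.
\end{remark}

\begin{remark}[Other outputs]
Measuring the color registers samples color assignments from the distribution proportional to $|M_n^{\{a\}}|^2$, within total variation distance $\epsilon$. Measuring $T_j\cdot T_k$ gives the normalized color-correlated matrix elements. The sum over all MHV and conjugate helicity assignments changes only the prefactor in Eq.~\eqref{eq:M}.
\end{remark}

\section{Conclusion}

We have replaced the walk over color orderings by an open walk over insertion orders. Its successful branch contains the color-dressed MHV amplitude with the correct weights for all kinematics. On almost all of flat phase space, that branch has probability at least $n^{-O(\log n)}$. This gives quasi-polynomial algorithms for preparing the color state and for estimating the full-color weight to relative accuracy.

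The bound is asymptotic at fixed $N$, and we do not claim an advantage at present collider multiplicities. It uses isotropy, so it does not extend as it stands to worst-case events or to other angular distributions. We also prove no lower bound for classical approximation. Natural next questions are whether the cost can be made polynomial, and whether a similar walk exists beyond the MHV sector.

\appendix

\section{Derivation of the Emission Bound}
\label{app:mf}

We prove Proposition~\ref{prop:mf}. The argument uses single-site measurements to compare quantum and classical spins, an idea that appears in Refs.~\cite{Lieb,BGKT}. Here we apply it only to the field acting on one gluon, which preserves the leading constant.

\paragraph{Measuring a color field.}
Let $F^a=\sum_kg_kT_k^a$ with real $g_k$. For each $k$ independently, choose $a_k$ uniformly from $1,\dots,d$ and measure $T_k^{a_k}$, with result $\tau_k$. Report $y=d\sum_kg_k\tau_k\,e_{a_k}\in\mathbb R^d$, where the $e_a$ are the coordinate vectors. Let $\Pi_y$ be the positive operators that describe this measurement. Each site is estimated without bias, and different sites are measured separately. Therefore
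\begin{equation}
\sum_yy^a\,\Pi_y=F^a,\qquad
\sum_y|y|^2\,\Pi_y=F\cdot F+2N(d-1)\sum_kg_k^2 .
\end{equation}
Suppose gluon $j$ does not occur in $F$. By Eq.~\eqref{eq:adj}, for any $D_j>0$ we have $y\cdot T_j\le\sqrt2|y|\le D_j+|y|^2/(2D_j)$. Tensoring with $\Pi_y$ and summing gives
\begin{equation}
T_j\cdot F\le D_j+\frac{F\cdot F+2N(d-1)\sum_kg_k^2}{2D_j}.
\label{eq:star}
\end{equation}

\paragraph{Summing over gluons.}
Take a diagonal matrix $D\succ G$ with entries $D_j$. Put
\[
H=\sum_{j,k}G_{jk}T_j\cdot T_k,\qquad B_j=\sum_kG_{jk}T_k,\qquad F_j=B_j-G_{jj}T_j .
\]
Then $F_j\cdot F_j=B_j\cdot B_j-2G_{jj}\,T_j\cdot F_j-2NG_{jj}^2$. Equation~\eqref{eq:star} yields
\begin{equation}
\Big(1+\frac{G_{jj}}{D_j}\Big)\,T_j\cdot F_j\ \le\
R_j:=D_j+\frac{B_j\cdot B_j+2N(d-1)\sum_kG_{jk}^2}{2D_j}.
\end{equation}
Since $R_j\ge0$, it follows that $T_j\cdot F_j\le R_j$.

From $0\preceq G\preceq D$ we have $GD^{-1}G\preceq G$. A positive semidefinite coupling matrix gives a positive operator, so
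\[
\sum_j\frac{B_j\cdot B_j}{D_j}\le H,\qquad \sum_{j,k}\frac{G_{jk}^2}{D_j}\le\Tr G .
\]
Consequently
\begin{equation}
H-2N\Tr G=\sum_jT_j\cdot F_j\le\Tr D+\tfrac12H+N(d-1)\Tr G .
\end{equation}
Rearranging gives $H\le2\Tr D+2N^3\Tr G$. Taking the infimum over $D$ completes the proof. \qed

\section{Circuit Implementation}
\label{app:circ}

We prove Proposition~\ref{prop:cost}. The state $|\psi_2\rangle$ has polynomially many known amplitudes and is prepared directly.

\paragraph{One step.}
Conditioned on the node, compute $X$, $Y$, the $z_{xk}$, $\Tr G$ and $\nu_X$ reversibly. Then perform the following operations.
\begin{enumerate}
\item Prepare $(\Tr G)^{-1/2}\sum_{x\in Y,\,k\in X}z_{xk}|x\rangle|k\rangle$ in the next position slot and an ancilla.
\item Prepare color register $x$ in the state $d^{-1/2}\sum_a|a\rangle$.
\item Conditioned on $a$, apply a one-ancilla unitary dilation of the contraction $T^a/\sqrt2$ to color register $k$.
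\item Apply to the $k$ ancilla the inverse of a circuit that prepares $m^{-1/2}\sum_{k\in X}|k\rangle$.
\end{enumerate}
With the ancillas projected on zero, the result is $\sum_x|x\rangle S_x/\sqrt{2dm\Tr G}$. Since $\nu_X\ge2N^3\Tr G$, the number $2dm\Tr G/(n\nu_X)$ is at most one. Multiply the amplitude by its square root, using one further ancilla rotation, and uncompute the classical data. This gives a polynomial-size unitary that contains $K_m/\sqrt n$ as a block.

We now use uniform singular value amplification (Theorem~30 of the arXiv version of Ref.~\cite{GSLW}). Let $\gamma>1$ and $0<\Delta,\epsilon'<1/2$, and suppose that a unitary contains a block $A$ with $\|A\|\le(1-\Delta)/\gamma$. The theorem gives a unitary that contains $\gamma A$ up to error $\epsilon'$. It makes $O(\gamma\Delta^{-1}\log(\gamma/\epsilon'))$ uses of the original unitary, its inverse, and tests for the two subspaces that define the block. By Eq.~\eqref{eq:K} we may take $\gamma=\sqrt n$ and $\Delta=1/(4n)$. Thus $K_m$ is implemented to error $\epsilon'$ with $\mathrm{poly}(n,\log(1/\epsilon'))$ gates.

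\paragraph{The whole walk.}
Use fresh ancillas at every step, and declare success if all of them are zero. Both the exact and the implemented steps are contractions, so their errors add. The output differs from Eq.~\eqref{eq:final} by at most $n\epsilon'$. The exact output has norm at least $e^{-L/2}$, so $\epsilon'=\epsilon e^{-L/2}/(100n)$ suffices for both the normalized state and the relative accuracy of $p$. Repeating the walk $O(e^L)$ times proves (i).

For (ii), use $\|\Psi\|^2=(n-1)!^2\,p/\bar\omega$. The number $\bar\omega$ is also the success probability of a polynomial-size circuit: prepare a uniform superposition of leaves, compute $\omega_\sigma$, and rotate a flag to amplitude $\sqrt{\omega_\sigma}$. Amplitude estimation~\cite{BHMT} determines a probability $p'$ to error $O(\sqrt{p'}/J+1/J^2)$, with any fixed confidence, from $O(J)$ uses of its circuit. Both $p$ and $\bar\omega$ are at least $e^{-L}$, so $J=O(e^{L/2}/\epsilon)$ suffices. \qed

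\section{Derivation of the Phase-Space Estimate}
\label{app:flat}

We prove Proposition~\ref{prop:loss}. The symbol $\av$ denotes an arithmetic mean, and $|\cdot|$ is the Euclidean or Frobenius norm. For an array $f$ indexed by gluons, $\|f\|^2=\av|f|^2$. Except at the end of Sec.~\ref{app:sum}, all gluons are outgoing, $2\le m<n_0$, and $\mu=\min(m,r)$.

\subsection{Properties of the kernel}

Fix either one of $\bn_x,\bn_k$ and let the other be uniform. Their scalar product is then uniform on $[-1,1]$, so $\Pr(|\bw_{xk}|^2>t)=1/(1+t)$. Integration gives
\begin{equation}
\E\big[|\bw|^2\mathbf 1_{|\bw|^2\le t}\big]\le\log(1+t),\qquad
\E\big[|\bw|^4\mathbf 1_{|\bw|^2\le t}\big]\le2t,\qquad
\E\big[|\bw|\,\mathbf 1_{|\bw|^2>t}\big]\le\frac2{\sqrt t}.
\label{eq:tails}
\end{equation}
Let $P_x=I-\bn_x\bn_x^T$. Axial symmetry and the identity $\bw_{xk}\cdot\bn_k=1+\bn_x\cdot\bn_k$ give
\begin{equation}
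\E_{\bn_k}\big[\bw_{xk}\bn_k^T\big]=\tfrac12P_x,\qquad \E_{\bn_x}[\bw_{xk}]=\bn_k .
\label{eq:means}
\end{equation}

Define $(\mathcal Wf)(\bn_x)=\E_{\bn_k}[\bw_{xk}f(\bn_k)]$. The kernel $\bw_{xk}$ is the spherical gradient, in $\bn_x$, of the Green function $-\log(1-\bn_x\cdot\bn_k)$. Therefore $\mathcal W1=0$, and $\mathcal Wf=\nabla f/[l(l+1)]$ for a harmonic $f$ of degree $l\ge1$. If $\Pi_1$ projects onto degree one, then
\begin{equation}
\|\mathcal W(1-\Pi_1)\|^2=1/6 .
\label{eq:gap}
\end{equation}

\subsection{Second-order stability of the semidefinite program}

For an array $v$ of vectors on $X$, put $(Wv)_x=\av_{k\in X}\bw_{xk}v_k^T$ for $x\in Y$. Then
\[
s(G)=rm^2\max_{|v_k|=1}\|Wv\|^2 .
\]
Split $W=W^<+W^>$, where $W^<$ has kernel $\bu_{xk}=\bw_{xk}\mathbf 1_{|\bw_{xk}|^2\le\mu}$. Call $X$ \emph{regular} if both of the following hold:
\begin{enumerate}
\item[(R1)] $\av_{k\in X}(\bn_k^TB\bn_k)^2\ge|B|^2/15$ for all real symmetric $3\times3$ matrices $B$;
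\item[(R2)] $\|W^<e\|^2\le\|e\|^2/4$ for every real array $e$ on $X$ with $\av_k\bn_ke_k=0$.
\end{enumerate}
Condition (R2) extends componentwise to arrays of vectors.

For $Z=X,Y$, write $\bar\bn_Z=\av_Z\bn$ and $\Sigma_Z=\av_Z\bn\bn^T$. Define
\begin{equation}
\beta_x=\av_{k\in X}\bw_{xk}\bn_k^T-\tfrac12P_x,\qquad
\gamma_k=\av_{x\in Y}\bw_{xk}-\bn_k,\qquad
\tau_x=\av_{k\in X}|\bw_{xk}-\bu_{xk}|,
\end{equation}
and collect these discrepancies in
\begin{equation}
\eta_X^2=\|\beta\|^2+\|\gamma\|^2+\|\tau\|^2+\sum_{Z=X,Y}\big(|\bar\bn_Z|^2+|\Sigma_Z-I/3|^2\big).
\label{eq:eta}
\end{equation}

\begin{lemma}
\label{lem:stab}
If $X$ is regular, then $2s(G)\le rm^2(1+C\eta_X^2)$.
\end{lemma}

\begin{proof}
Let the $v_k$ be unit vectors. By least squares, write $v_k=A^T\bn_k+e_k$ with $\av_k\bn_ke_k^T=0$. Setting $B=AA^T$, we have
\begin{equation}
1=\Tr(\Sigma_XB)+\|e\|^2 .
\label{eq:pyth}
\end{equation}
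Applied to rank-one projectors, (R1) gives $\Sigma_X\succeq I/15$. Hence $|A|^2\le15$ and $|e_k|\le5$. Since $|v_k|=1$,
\[
|\bn_k^T(B-I)\bn_k|=\big||A^T\bn_k|^2-|v_k|^2\big|\le5|e_k| .
\]
A second use of (R1) gives $|B-I|\le C\|e\|$.

Now expand $(Wv)_x=\frac12P_xA+\beta_xA+(We)_x$. Because $\bw_{xk}\perp\bn_x$, the projector $P_x$ leaves $\beta_x$ and $(We)_x$ unchanged. Squaring, averaging over $Y$, and subtracting half of Eq.~\eqref{eq:pyth} gives the identity
\begin{equation}
\|Wv\|^2-\tfrac12=\Tr(\Phi B)+\av_{k\in X}e_k^TA^T\gamma_k+\|\beta A+We\|^2-\tfrac12\|e\|^2,
\label{eq:ident}
\end{equation}
where
\[
\Phi=\av_{x\in Y}\beta_x-\tfrac14(\Sigma_Y-I/3)-\tfrac12(\Sigma_X-I/3).
\]
Clearly $|\Phi|\le C\eta_X$. The trace of $\Phi$, however, is of second order:
\[
\Tr\Phi=\av_{x,k}(1+\bn_x\cdot\bn_k)-1=\bar\bn_X\cdot\bar\bn_Y\le\eta_X^2 .
\]
Writing $B=I+(B-I)$, we see that the first two terms on the right of Eq.~\eqref{eq:ident} total at most $\eta_X^2+C\eta_X\|e\|$.

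For the third term, use $\|W^>e\|\le5\|\tau\|$ and (R2):
\[
\|\beta A+We\|^2\le\tfrac32\|W^<e\|^2+3\|\beta A+W^>e\|^2\le\tfrac38\|e\|^2+C\eta_X^2 .
\]
Thus $\|Wv\|^2-\frac12\le C\eta_X^2+C\eta_X\|e\|-\frac18\|e\|^2$. Maximizing over $\|e\|$ proves the lemma.
\end{proof}

\subsection{Probability of regularity}

\begin{lemma}
\label{lem:reg}
For a fixed set of labels $X$ and independent uniform directions, $X$ is irregular with probability at most $C\lambda^4/\mu^2$, where $\lambda=\log(1+\mu)$.
\end{lemma}

\begin{proof}
We may assume that $\mu$ exceeds a large constant. For independent identically distributed vectors $Z_1,\dots,Z_J$ in a real Hilbert space, expanding the fourth power gives
\begin{equation}
\E\big|\av_iZ_i-\E Z\big|^4\le C\,\E|Z|^4/J^2 .
\label{eq:four}
\end{equation}
On the uniform sphere, $\E(\bn^TB\bn)^2=(2|B|^2+(\Tr B)^2)/15$. Apply Eq.~\eqref{eq:four} to $\bn_k^{\otimes4}$ and use Markov's inequality. This shows that (R1) fails with probability $O(m^{-2})$.

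For (R2) we sample first $X$ and then $Y$, comparing empirical operators with integral operators as in Ref.~\cite{RBD}. Let $\mathcal U$ be the integral operator with kernel $\bu$. The Schur test and Eq.~\eqref{eq:tails} give $\|\mathcal W-\mathcal U\|\le2/\sqrt\mu$. By Eq.~\eqref{eq:gap}, $\|\mathcal U(1-\Pi_1)\|^2\le1/5$ for large $\mu$.

Let $\phi_k\in L^2(S^2;\mathbb R^3)$ be the function $\bn_x\mapsto\bu_{xk}$. Its squared $L^2$ norm is at most $\lambda$. Put
\[
\phi_k'=\phi_k-3\,\E_{\bn_j}\big[(\bn_j\cdot\bn_k)\,\phi_j\big],
\]
where $\bn_j$ is an independent uniform direction. This is the kernel of $\mathcal U(1-\Pi_1)$, and its $L^2$ norm is at most $4\sqrt\lambda$. The subtracted term is linear in $\bn_k$. Hence $\av_k\phi_ke_k=\av_k\phi_k'e_k$ for every $e$ allowed in (R2).

The squared norm of the map $e\mapsto\av_k\phi_k'e_k$ equals the operator norm of $\av_k|\phi_k'\rangle\langle\phi_k'|$. The expectation of this operator is $\mathcal U(1-\Pi_1)\mathcal U^\dagger$, which has norm at most $1/5$. Apply Eq.~\eqref{eq:four} in the Hilbert--Schmidt norm. Except with probability $C\lambda^4/m^2$, every allowed $e$ satisfies
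\begin{equation}
\E_{\bn_x}\Big|\av_{k\in X}\bu_{xk}e_k\Big|^2\le\Big(\frac15+\frac1{40}\Big)\|e\|^2 .
\label{eq:half}
\end{equation}

Next define $m\times m$ matrices $(Z_x)_{jk}=\bu_{xj}\cdot\bu_{xk}/m$. Then $|\av_k\bu_{xk}e_k|^2=e^TZ_xe/m$, and $|Z_x|\le\sum_k|\bu_{xk}|^2/m$. Given $\bn_x$, the last expression is a sum of independent variables in $[0,1]$ with total mean at most $\lambda$. Its fourth moment is therefore at most $C\lambda^4$.

Given the directions in $X$, the matrices $Z_x$ with $x\in Y$ are independent. Apply Eq.~\eqref{eq:four} conditionally and then average over those directions. This gives $|\av_YZ_x-\E_{\bn_x}Z_x|\le1/40$ except with probability $C\lambda^4/r^2$. Together with Eq.~\eqref{eq:half}, it proves (R2).
\end{proof}

\subsection{Summation along the walk}
\label{app:sum}

Let $\mathcal C$ be the event that $|\bw_{jk}|^2\le t_0:=n^2/\delta$ for all pairs of outgoing gluons. A union bound gives $\Pr(\mathcal C)\ge1-\delta$. Note that $t_0\le n^3$.

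At any node, $s(G)\le m\Tr G$ implies
\begin{equation}
q_X\le C\Big(1+\max_{x\in Y,\,k\in X}|\bw_{xk}|^2\Big).
\label{eq:crude}
\end{equation}
On $\mathcal C$, this bound and Lemma~\ref{lem:stab} give
\begin{equation}
\log q_X\le\frac2n+C\eta_X^2+C\,\frac{\Tr G}{rm^2}+C\log n\ \mathbf 1_{X\text{ irregular}} .
\label{eq:step}
\end{equation}

\paragraph{Average over paths.}
Fix the directions. Along a uniformly random path, $X$ at depth $m$ is a uniform $m$-subset of the outgoing gluons. Let $\ell=\av_{j\ne k}|\bw_{jk}|^2$. Then $\E_\sigma\Tr G/(rm^2)=\ell/m$.

For a uniform $J$-subset $Z$ of any finite population of vectors $f$, sampling without replacement satisfies
\[
\E\big|\av_Zf\big|^2\le|\av f|^2+\av|f|^2/J .
\]
Apply this to every term of Eq.~\eqref{eq:eta}. For $\beta$ and $\tau$, first choose $x$ uniformly in $Y$. Conditioned on $x$, the set $X$ is a uniform $m$-subset of the remaining labels. For $\gamma$, exchange the roles of $X$ and $Y$. We obtain
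\begin{equation}
\E_\sigma\,\eta_X^2\le\zeta_m^2+C(1+\ell)/\mu .
\end{equation}
Here $\zeta_m^2$ is Eq.~\eqref{eq:eta} with all averages extended over all outgoing gluons, omitting $k=x$ and keeping the threshold $\mu$.

Since $\sum_m1/\mu=O(\log n)$, the nodes with $2\le m<n_0$ contribute to $\Xi$, on $\mathcal C$, at most
\begin{equation}
C(1+\ell)\log n+C\mathcal R,\qquad
\mathcal R=\sum_m\Big(\zeta_m^2+\log n\ \Pr\nolimits_\sigma(X\text{ irregular})\Big).
\label{eq:sum}
\end{equation}

\paragraph{Average over events.}
On $\mathcal C$ we may replace $\bw$ by its truncation at $|\bw|^2\le t_0$. By Eq.~\eqref{eq:tails}, this shifts the means in Eq.~\eqref{eq:means} by at most $2/n$, and it leaves second moments of size $O(\log n)$.

Given the direction carried by the outer index, each inner average in $\zeta_m^2$ has independent summands. For the $\beta$ and $\gamma$ terms its mean is $O(1/n)$ in norm. For the $\tau$ term its mean is at most $2/\sqrt\mu$. The remaining terms are squared averages of bounded, centered, independent variables. Therefore
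\[
\E[\mathbf 1_{\mathcal C}\,\zeta_m^2]\le C\log n/n+4/\mu .
\]
The probabilities in Lemma~\ref{lem:reg} sum to $O(1)$ over $m$. Hence $\E[\mathbf 1_{\mathcal C}\mathcal R]=O(\log n)$. By Markov's inequality, $\mathcal R\le\delta^{-1}\log n$ except with probability $O(\delta)$.

The truncated variables $|\bw_{jk}|^2$, indexed by unordered pairs, are pairwise independent. Indeed, the law of each is unchanged by fixing one of its two directions. By Eq.~\eqref{eq:tails}, their average has mean $O(\log n)$ and variance at most $2t_0/\binom{n_0}2=O(1/\delta)$. Chebyshev's inequality gives $\ell\le C\log n+1/\delta$ except with probability $O(\delta)$. Thus the quantity in Eq.~\eqref{eq:sum} is at most $C\log n\,(\log n+1/\delta)$, except with probability $O(\delta)$.

\paragraph{The root and the beams.}
On $\mathcal C$ we have $q_\emptyset\le d(1+t_0)^2$, so the root contributes $O(\log n)$ to $\Xi$.

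In the center-of-mass frame each outgoing direction is uniform. Except with probability $1/n$, every pair consisting of a beam and an outgoing gluon therefore has $1-\bn_i\cdot\bn_j\ge n^{-2}$. The two beams are back to back. By Chebyshev's inequality, the random boost has speed $|\mathbf Q|/Q^0\le1/2$ except with probability $O(1/n)$. Such a boost changes each $1-\bn_i\cdot\bn_j$ by a factor of at most $3$. Hence $|\bw|^2\le6n^2$ for every pair that involves a beam. By Eq.~\eqref{eq:crude}, the last two steps also contribute $O(\log n)$.

Since $\delta\ge1/n$, the total failure probability is $O(\delta)$. This completes the proof of Proposition~\ref{prop:loss}. \qed

\section{Comparison with Earlier Approaches}

Table~\ref{tab:comp} summarizes the closest earlier methods. The exact classical methods also treat non-MHV helicities, which the present walk does not.

\begin{table}[h]
\caption{Approaches to the full-color $n$-gluon MHV amplitude at fixed $N$.}
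\label{tab:comp}
\begin{tabular}{p{4.2cm}p{4.2cm}p{7cm}}
\hline
Method & Events & Cost or guarantee\\
\hline
Coined walk~\cite{VC} & All & Ordering-dependent weights remain; no bound on the postselection probability\\
Register circuit~\cite{BMV} & All & Postselected, with factorial normalization\\
Classical exact sums~\cite{BFS,FHS} & All & Exponential or factorial time\\
Classical approximation~\cite{Zhang} & Strongly ordered angles & Polynomial time\\
This work & Fraction $1-O(1/\log n)$ of flat phase space & $n^{O(\log n)}$ gates and polynomially many qubits at fixed accuracy\\
\hline
\end{tabular}
\end{table}

\end{document}
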